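\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbar}{\overline{\mathbb P}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle_T}

\title{\bfseries One Reduction Shows That Impatient Matching Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-sided market in which suppliers and customers arrive in
Poisson streams and leave if they wait too long for a match. Yan and Varma
recently proved that its optimal throughput is NP-hard to approximate within
some fixed relative error. Their theorem covers suppliers with rate-one
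exponential patience, and customers with either the same patience or none.
Each case has its own policy and its own stationary analysis. We give one
short proof of both cases, starting from the same vertex-cover problem. The
new ingredient is to index customers by \emph{pairs} of edges. A small cover
then yields a policy that never uses a waiting customer, yet earns more than
any policy can when all covers are large. Its analysis needs only a count of
upward and downward jumps.
\end{abstract}

\section{Introduction}

Riders cancel, drivers log off, and donated organs expire. A platform that
matches such agents must decide which of them to use now and which to keep for
later, knowing that those it keeps may disappear. The standard model has
finitely many supplier and customer types, Poisson arrivals, and exponential
patience. Its most basic performance measure is the optimal throughput, the
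largest achievable number of matches per unit time.

Yan and Varma~\cite{YV26} showed that this number has no polynomial-time
approximation scheme unless $\mathrm P=\mathrm{NP}$, answering a question
recorded in~\cite{AAPS24}. Their suppliers abandon at rate one. Their customers
either abandon at rate one (the \emph{Finite-Finite} regime) or cannot wait at
all (the \emph{Finite-Zero} regime). We prove the same theorem by an argument
in which customer patience enters through a single inequality.

\subsection{Main result and proof ideas}

We begin with the reduction of~\cite{YV26}. Each of the $n$ vertices of a cubic
graph supplies agents at a large constant rate $L$. Each edge generates
customers who accept either endpoint. A flexible customer type absorbs most of
the remaining supply. Since stored suppliers abandon, the small surplus that is
left acts as a budget on inventory. The budget suffices to stock a small vertex
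cover. If every cover is large, it leaves a fraction of order $\varepsilon$ of
the edges unstocked, where $\varepsilon$ is the small gap in the vertex-cover
problem.

Waiting customers make this comparison delicate. A customer on an unstocked
edge is usually rescued by the next supplier, so the loss forced by a large
cover is only of order $\varepsilon n/L$. On the other hand, a supplier
reserved on a small cover may be missing for a fraction of order $1/L$ of the
time. Serving customers only on arrival thus guarantees a loss of order $n/L$,
which is too large. For this reason, \cite{YV26} must analyze the customer
queues as well.

We instead let each customer draw \emph{two} independent edges and accept any
of their endpoints. This squares the fraction of customers who find no
supplier, while the chance that such a customer abandons is still of order
$1/L$. The two losses become
\[
 \underbrace{O(n/L^2)}_{\text{small cover, no use of waiting}}
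 \qquad\text{and}\qquad
 \underbrace{\Omega(\varepsilon^2 n/L)}_{\text{large cover, waiting allowed}}.
\]
For large $L$ they are in the right order, and both bounds hold in both
regimes. Customer queues never have to be studied.

Table~\ref{tab:compare} compares the two proofs. The theorem asserts the
existence of a universal relative error, and we prove it in full. The explicit
error that our proof supplies is smaller than that of~\cite{YV26}.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lcc@{}}
\toprule
 & \cite{YV26} & This paper\\
\midrule
Upper bounds proved & 2 & 1\\
Policies analyzed & 2 & 1\\
Quadratic Lyapunov functions & 3 & 0\\
Bounds on customer queues & needed & not needed\\
Positive recurrence and stationary moments & needed & not needed\\
\midrule
Number of customer types & $O(n)$ & $O(n^2)$\\
Explicit relative error & $10^{-12}$ & $10^{-28}$\\
\bottomrule
\end{tabular}
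\caption{What each proof uses to cover the two regimes, and the resulting
parameters.}
\label{tab:compare}
\end{table}

\subsection{Related work}

\paragraph{The reduction of Yan and Varma.}
We take from~\cite{YV26} the source problem, the vertex suppliers, the flexible
type with its tuned surplus, and the idea of reserving one supplier at each
vertex of a cover. Section~\ref{sec:upper} adapts their accounting of supplier
and customer losses. Our contribution is the use of pair customers to merge the
two regimes, and the resulting analysis in Section~\ref{sec:lower}. No result
of~\cite{YV26} is assumed. We do not revisit their algorithm for infinitely
patient agents or their corollaries on policy construction.

\paragraph{Approximation and hardness.}
The model goes back to~\cite{CILBN20,AS22}. Efficient policies obtain half of
the optimal reward in general~\cite{ANNS26}, and slightly more than a $1-1/e$
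fraction when customers cannot wait~\cite{AAPS24}. Approximation schemes for a
bounded number of supplier queues appear in~\cite{AAS25}. In finite-horizon
online matching without abandonment, approximating the online optimum is
PSPACE-hard for a fixed arrival order~\cite{PPSW21} and APX-hard for i.i.d.\
arrivals~\cite{TY26}.

\paragraph{Products of constraints and level crossings.}
Both of our tools are familiar elsewhere. Taking disjunctions of constraints is
a standard way to make a solution satisfy each constraint several times, as is
promised in the satisfiability problems of~\cite{AGH17}.
Lemma~\ref{lem:crossing} is a time-average form of the classical balance of
flow across a cut~\cite{Kel79}. Similar truncation arguments give geometric
tail bounds for queueing networks~\cite{BGT01}.

\section{The Matching Model}

\subsection{Arrivals and patience}

An instance has finitely many supplier and customer types, a bipartite graph of
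compatible pairs of types, and a positive rational arrival rate for each type.
Arrivals form independent Poisson processes of total rate $\Lambda$, and the
market is initially empty. An agent who is still unmatched when its patience
runs out abandons. Patience times are independent of each other and of the
arrivals, and the platform does not see them in advance.

Every supplier has rate-one exponential patience. A customer of type $j$ has
exponential patience of rate $\mu_j\in[1,\infty]$, where $\mu_j=\infty$ means
that it can be matched only on arrival. The \textbf{Finite-Finite} regime is
$\mu_j\equiv1$, and the \textbf{Finite-Zero} regime is $\mu_j\equiv\infty$.

\subsection{Policies and throughput}

At each arrival or abandonment, a policy may match compatible agents who are
present, and these agents leave. It may use the whole observed past and
independent randomness. If $M^\pi(T)$ is the number of matches that $\pi$ makes
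in $[0,T]$, set
\[
 r_\pi(T):=\frac{\E M^\pi(T)}{T},\qquad
 g^\pi:=\liminf_{T\to\infty}r_\pi(T),\qquad
 g^*:=\sup_\pi g^\pi\le\frac{\Lambda}{2}.
\]

Let $Q(t)$ be the vector of \emph{supplier} queue lengths, which we call the
state. For a given policy, a nonnegative function $F$ of the state, and a set
$A$ of states, write
\[
 \av{F}:=\frac1T\,\E\int_0^T F(Q(t))\,dt,\qquad
 \Pbar(A):=\limsup_{T\to\infty}\,\av{\mathbf 1_A}.
\]
We use the compensation formula throughout: events that occur at rate
$F(Q(t-))$ have expected number $T\av{F}$ in $[0,T]$.

\section{Main Result}

\begin{theorem}[Yan and Varma~\cite{YV26}]\label{thm:main}
There is a universal constant $\delta>0$ such that, in both the Finite-Finite
and the Finite-Zero regime, it is NP-hard to compute a number $\widehat g$ with
$|\widehat g-g^*|\le\delta g^*$. Hence $g^*$ has no polynomial-time
approximation scheme in either regime unless $\mathrm P=\mathrm{NP}$.
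\end{theorem}

The proof applies equally to every other choice of customer rates
$\mu_j\in[1,\infty]$.

\section{Proof of NP-hardness for both regimes}

\subsection{The source problem and the pair construction}

\paragraph{The source gap.}
Let $\tau(H)$ be the size of a smallest vertex cover of $H$. We use one result
from complexity theory, the same one as~\cite{YV26}.

\begin{theorem}[Chleb\'ik and Chleb\'ikov\'a~\cite{CC06}]\label{thm:source}
There is a rational $\varepsilon\in(0,1/4)$ for which the following is NP-hard.
Given a cubic graph $H=(V_H,E_H)$ with $n$ vertices and a positive integer
$K\le n$, distinguish
\[
 \mathrm{YES}:\ \tau(H)\le K
 \qquad\text{from}\qquad
 \mathrm{NO}:\ \tau(H)\ge K+4\varepsilon n.
\]
\end{theorem}

\paragraph{Parameters.}
Put
\[
 L:=\frac{8000}{\varepsilon^2},\qquad m:=|E_H|=\frac{3n}{2},\qquad
 s:=\varepsilon n,\qquad y:=\frac{5n}{L},\qquad \Gamma:=nL-K-2s.
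\]
Taking a fixed number of disjoint copies of $H$, and multiplying $K$ by that
number, preserves both cases. We may therefore assume that $s$ and $y$ are
integers and that $n$ is large enough for
\begin{equation}\label{eq:large}
 e^{-\varepsilon^2 n/L}+2^{-5n/L}\le\frac{200}{L^3}.
\end{equation}

\paragraph{The market.}
There are three kinds of types.
\begin{enumerate}
\item Every vertex $i\in V_H$ is a supplier type of rate $L$.
\item Every ordered pair $(e,f)\in E_H\times E_H$ is a \emph{pair customer}
type of rate $1/m$. It is compatible with the at most four vertices in
$e\cup f$. Together these types have rate $m$.
\item One \emph{flexible customer} type, of rate $\Gamma-m\ge n(L-3)>0$, is
compatible with all suppliers.
\end{enumerate}
Thus suppliers arrive at total rate $nL$, customers arrive at total rate
$\Gamma$, and $\Lambda\le2nL$.

In a given state, let $N$ be the number of waiting suppliers, and let $u$ be
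the number of edges of $H$ whose two endpoint queues are both empty. Call a pair
customer \emph{stranded} if it finds no compatible supplier on arrival. This
happens to exactly $u^2$ of the pair types, so
\begin{equation}\label{eq:square}
 \text{stranded customers arrive at rate } u^2/m.
\end{equation}

\subsection{The value gap and the reduction}

The next two propositions hold for all customer rates $\mu_j\in[1,\infty]$.

\begin{proposition}[NO instances]\label{prop:no}
If $\tau(H)\ge K+4s$, then $r_\pi(T)\le\Gamma-1000\,n/L^2$ for every policy
$\pi$ and every $T>0$.
\end{proposition}

\begin{proposition}[YES instances]\label{prop:yes}
If $\tau(H)\le K$, then some policy $\pi$ has $g^\pi\ge\Gamma-800\,n/L^2$.
\end{proposition}

They are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. We first
deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The market and the rational threshold $b:=(\Gamma-900\,n/L^2)/\Lambda$ can be
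computed from $(H,K)$ in polynomial time. Let $\delta:=50/L^3$. Since
$\Lambda\le2nL$, the propositions give, in either regime,
\[
 g^*/\Lambda\ge b+\delta\quad\text{in the YES case},\qquad
 g^*/\Lambda\le b-\delta\quad\text{in the NO case}.
\]
If $|\widehat g-g^*|\le\delta g^*$, then $\widehat g/\Lambda$ is within
$\delta/2$ of $g^*/\Lambda$. So $\widehat g/\Lambda>b$ exactly in the YES case,
and Theorem~\ref{thm:source} completes the proof.
\end{proof}

\subsection{A large cover forces losses under every policy}\label{sec:upper}

A policy that loses few customers can afford little inventory, and little
inventory strands many customers.

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Let $\ell:=\Gamma-r_\pi(T)$. Suppliers arrive at rate $nL$ and abandon at rate
$N$, so $r_\pi(T)\le nL-\av{N}$. Equivalently, $\av{N}\le K+2s+\ell$. In any
state, the vertices with nonempty queues, together with one endpoint of each of
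the $u$ edges they miss, form a vertex cover. Hence $N+u\ge K+4s$, and
\begin{equation}\label{eq:supply}
 \av{u}\ge2s-\ell.
\end{equation}

A stranded customer is never matched if its patience ends before the next
compatible supplier arrives. Its patience has rate at least one, and compatible
suppliers arrive at rate at most $4L$. Given the history up to its arrival,
this event therefore has probability at least $1/(4L+1)$. Summing over the
stranded arrivals in $[0,T]$, and using \eqref{eq:square} and Jensen's
inequality, we get
\begin{equation}\label{eq:demand}
 \ell\ge\frac{\av{u^2}}{m(4L+1)}\ge\frac{\av{u}^2}{8nL}.
\end{equation}
If $\ell\le s$, then \eqref{eq:supply} and \eqref{eq:demand} give
$\ell\ge s^2/(8nL)$. If $\ell>s$, the same bound holds because $s\le8nL$.
Finally, $s^2/(8nL)=\varepsilon^2n/(8L)=1000\,n/L^2$.
\end{proof}

\subsection{A small cover makes waiting unnecessary}\label{sec:lower}

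\subsubsection{The cover policy}

Let $U$ be a vertex cover with $|U|\le K$. The policy $\pi_U$ acts only when a
customer arrives, and breaks ties by a fixed order.
\begin{enumerate}
\item A pair customer takes any compatible waiting supplier.
\item A flexible customer takes any waiting supplier, except that it never
empties a queue in $U$.
\end{enumerate}
A customer who cannot be served on arrival is ignored from then on. Thus $Q(t)$
is a Markov chain that does not depend on the rates $\mu_j$, and each of its
transitions adds or removes one supplier. We apply the following lemma to this
chain twice.

\begin{lemma}[Level crossing]\label{lem:crossing}
Let $X$ be an integer-valued function of the state that changes by at most one
at each transition. Suppose that, in every state with $X\ge0$, it increases at
rate at most $\alpha$ and decreases at rate at least $\beta$, where
$\alpha,\beta>0$. Then $\Pbar(X\ge k)\le(\alpha/\beta)^k$ for every integer
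$k\ge0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:yes}]
\emph{Inventory is rarely low.}
Take $X=K+s-N$. It decreases at rate $nL$. It increases only when a customer
arrives or a supplier abandons, so when $X\ge0$ it increases at rate at most
$\Gamma+N\le nL-s$. Lemma~\ref{lem:crossing} with $k=s$ gives
\begin{equation}\label{eq:N}
 \Pbar(N\le K)\le\Bigl(1-\frac{s}{nL}\Bigr)^{s}\le e^{-\varepsilon^2n/L}.
\end{equation}

\emph{Few queues in the cover are empty.}
Let $Y$ be the number of empty queues in $U$, and take $X=Y-y$. When $X\ge0$,
it decreases at rate $LY\ge5n$. It increases only when the last supplier of a
queue in $U$ abandons or is taken by a pair customer, which happens at rate at
most $K+m\le5n/2$. Lemma~\ref{lem:crossing} with $k=y$ gives
\begin{equation}\label{eq:Y}
 \Pbar(Y\ge2y)\le2^{-5n/L}.
\end{equation}

\emph{Few customers go unserved.}
Consider a state with $N>K$ and $Y<2y$. Since $N>|U|$, some queue outside $U$
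is nonempty or some queue in $U$ holds two suppliers, so a flexible arrival is
served. Since $U$ is a cover and $H$ is cubic, $u\le3Y\le6y$. By
\eqref{eq:square}, unserved customers then arrive at rate at most
$36y^2/m=600\,n/L^2$. In every other state they arrive at rate at most
$\Gamma\le nL$. Averaging over time and using \eqref{eq:N}, \eqref{eq:Y} and
\eqref{eq:large}, we obtain
\[
 \Gamma-g^{\pi_U}
 \le\frac{600\,n}{L^2}+nL\bigl(\Pbar(N\le K)+\Pbar(Y\ge2y)\bigr)
 \le\frac{800\,n}{L^2}.\qedhere
\]
\end{proof}

\subsubsection{The level-crossing bound}

\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
Fix $k\ge0$. The process $(X-k)^+$ is nonnegative and moves in unit steps. So
the number of its downward steps in $[0,T]$ is at most the number of its upward
steps plus its initial value $x_0$. It steps down at rate at least
$\beta\ind{X\ge k+1}$ and up at rate at most $\alpha\ind{X\ge k}$. Taking
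expectations gives
\[
 \beta\,\av{\ind{X\ge k+1}}\le\alpha\,\av{\ind{X\ge k}}+\frac{x_0}{T}.
\]
Letting $T\to\infty$ yields $\Pbar(X\ge k+1)\le(\alpha/\beta)\,\Pbar(X\ge k)$,
and the claim follows by induction.
\end{proof}

\section{Open questions}

\paragraph{The size of the gap.}
The factor $100/99$ in~\cite{CC06}, together with the bound $\tau(H)\ge n/2$
for cubic graphs, allows $\varepsilon=1/800$. This gives $L=5.12\cdot10^9$ and
$\delta>10^{-28}$. Like the value $10^{-12}$ in~\cite{YV26}, it is far from the
known algorithmic guarantees, and the true approximation threshold remains
open.

\paragraph{The role of customer patience.}
Our reduction uses one family of instances for both regimes, so it does not
distinguish between them. Do the Finite-Finite and Finite-Zero regimes have the
same approximation threshold?

\end{document}
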